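\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\sK}{{\mathsf K}}
\newcommand{\sk}{{\mathsf k}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\mft}{\mathfrak{t}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\vol}{\operatorname{vol}}

\numberwithin{equation}{section}
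\begin{document}

\title[$K$-contact manifolds in arbitrary characteristic]{Equivariant cohomology of $K$-contact manifolds in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goertsches, Nozawa and T\"oben proved that the real equivariant cohomology of the natural torus action on a compact $K$-contact manifold is Cohen-Macaulay. We extend this to a structure theorem over every field: the equivariant cohomology is an extension of the kernel of a square matrix by its cokernel. It is Cohen-Macaulay whenever the characteristic is not resonant with a closed Reeb orbit. In a resonant characteristic we give a necessary and sufficient condition, and show that the depth can drop to zero. After inverting the resonant primes, generic components of the contact moment map are equivariantly perfect over the integers. When the number of closed Reeb orbits is minimal, we compute the order of the torsion in cohomology from the volume and the periods, and we give a five-dimensional example which is not covered by a sphere.
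\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The torus action over an arbitrary field}
Let $(M,\alpha,g)$ be a compact connected $K$-contact manifold of dimension $2n+1\geq 3$. Its Reeb flow consists of isometries, and the closure of the flow is a torus $T$, whose dimension we call $r$. Goertsches, Nozawa and T\"oben (Theorem~6.5 of~\cite{GNT}) showed that $H^\bullet_T(M;\RR)$ is a Cohen-Macaulay module. This is the contact counterpart of Kirwan's equivariant formality theorem for Hamiltonian actions.

Kirwan's theorem has since been extended to arbitrary coefficients by Bai-Pomerleano~\cite{BP} and Pomerleano-Teleman~\cite{PT}. Their formality theorems apply to $M$ if some circle in $T$ acts freely and transversely to $\ker\alpha$. In general the quotients by circles are only orbifolds, and in positive characteristic their isotropy groups cannot be ignored.

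For a field $\FF$ write $P=H^\bullet(BT;\FF)$. Our main result, Theorem~\ref{thm:structure}, makes no assumption on $\FF$ or on the isotropy groups.

\begin{thm*}
Let $b=\frac12\dim H^\bullet(M;\FF)$. There are a $b\times b$ matrix $A$, whose entries are homogeneous elements of $P$ without constant term, and an exact sequence
\[
P^b\overset{A}{\longrightarrow}P^b\longrightarrow H^\bullet_T(M;\FF)\longrightarrow P^b\overset{A}{\longrightarrow}P^b .
\]
\end{thm*}

\noindent We call a prime $p$ \emph{resonant} if the group generated by the Floquet multipliers of some closed Reeb orbit contains a primitive $p$-th root of unity. Equivalently, the group $T[p]=\{t\in T\mid t^p=1\}$ has a fixed point in $M$ (Lemma~\ref{lem:resonant}). Only finitely many primes are resonant. The exact sequence decides the Cohen-Macaulay property over every field (Theorem~\ref{thm:CM}).

\begin{thm*}
Let $p$ be the characteristic of $\FF$.
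\begin{enumerate}
\item If $p$ is zero or nonresonant, then $H^\bullet_T(M;\FF)$ is Cohen-Macaulay of dimension $r-1$.
\item If $p$ is resonant, then $H^\bullet_T(M;\FF)$ has dimension $r$. It is Cohen-Macaulay if and only if $\dim H^\bullet(M;\FF)=\dim H^\bullet(M^{T[p]};\FF)$.
\end{enumerate}
\end{thm*}

\noindent The case $\FF=\RR$ is the theorem of~\cite{GNT}. In case (2) there is no positive lower bound on the depth: Section~\ref{sec:depth} contains examples of depth zero for every $p$ and every $r\geq2$.

The closest earlier result in positive characteristic is Theorem~1.4 of Gui-Guo-Lin~\cite{GGL}. It concerns the complement $U$ of an attractive fixed point in an irreducible affine variety with a torus action. If $U$ is $p$-smooth and $H^\bullet_T(U;\FF_p)$ is a torsion module, they prove, using a resolution of singularities, that this module has projective dimension one. This gives part (1) for Sasakian manifolds, whose cones are affine varieties. Our structure theorem needs neither an algebraic structure nor the torsion hypothesis.

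\subsection{Integral cohomology and closed Reeb orbits}
Let $C$ be the union of the closed Reeb orbits, and let $\ell$ be the product of the resonant primes. In Theorems~\ref{thm:perfect} and~\ref{thm:torsion} we prove

\begin{thm*}
\begin{enumerate}
\item Generic components of the contact moment map are $T$-equivariantly perfect over $\ZZ[1/\ell]$.
\item $H^\bullet_T(M;\ZZ)$ has $p$-torsion if and only if $p$ is resonant or $H^\bullet(C/T;\ZZ)$ has $p$-torsion.
\item If $H^\bullet_T(M;\ZZ)$ is torsion-free as a group, then it is a Cohen-Macaulay module over $H^\bullet(BT;\ZZ)$.
\end{enumerate}
\end{thm*}

\noindent Part (2) is a contact version of Frankel's theorem~\cite{Frankel} on fixed points and torsion.

By Theorem~7.15 of~\cite{GNT}, a $K$-contact manifold with the minimal number $n+1$ of closed Reeb orbits is a real cohomology sphere. Theorem~\ref{thm:volume} is an integral refinement of this fact.

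\begin{thm*}
If there are exactly $n+1$ closed Reeb orbits, with minimal periods $\tau_0,\dots,\tau_n$, then
\[
\int_M\alpha\wedge(d\alpha)^n=|\Tors H^\bullet(M;\ZZ)|\cdot\tau_0\cdots\tau_n .
\]
The volume equals $\tau_0\cdots\tau_n$ if and only if $M$ is homeomorphic to $S^{2n+1}$.
\end{thm*}

\noindent In dimension three the formula is known for all contact forms with two closed orbits~\cite{CHHL}. It is also related to the torsion formula for equivariant multiplicities conjectured by Juteau and Williamson and proven in Theorem~1.1 of~\cite{GGL}. That theorem assumes that the equivariant cohomology has no $p$-torsion, which we do not.

Manifolds with $n+1$ closed Reeb orbits which are not covered by a sphere were found in dimension seven in~\cite{GNT}, and further simply connected ones by Li~\cite{Li}. Remark~8.3 of~\cite{GNT} asks for a five-dimensional example. We give one in Section~\ref{sec:five}.

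\subsection{Morava $K$-theory}
The proof over $\RR$ relies on the Euler classes of the negative bundles of the moment map not being zero divisors. Modulo $p$ this can fail, even for nonresonant $p$. We borrow the remedy from Pomerleano-Teleman~\cite{PT}: run the argument of Atiyah-Bott~\cite{AB} in Morava $K$-theory, and return to ordinary cohomology by taking the height large. Our proof of perfection adapts their method directly. For resonant $p$, however, Morava $K$-theory does not detect all of $H^\bullet_T(M;\FF_p)$. The new point is that it detects exactly one Lagrangian half of $H^\bullet(M;\FF_p)$, and that Poincar\'e duality recovers the rest.

\section{$K$-contact manifolds and resonant primes}

\subsection{The Morse-Bott filtration}\label{sec:filtration}
We keep the notation of the introduction and refer to Section~2 of~\cite{GNT} for the basic notions. The torus $T$ preserves $\alpha$, $g$ and a complex structure on $\ker\alpha$. It has no fixed points, and $C$ is the union of its one-dimensional orbits. For $X\in\mft=\operatorname{Lie}(T)$ let $X^\#$ be the induced vector field.

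\begin{prop}[{\cite[Proposition~6.3]{GNT}}]\label{prop:MB}
For generic $X\in\mft$, the component $f=\alpha(X^\#)$ of the contact moment map is a $T$-invariant Morse-Bott function whose critical set is $C$.
\end{prop}

Fix such an $f$. The letter $B$ will always denote a connected component of $C$. Two different subtori of codimension one generate $T$, so their fixed sets are disjoint. Hence $B$ is a component of the fixed set of a unique subtorus $T_B$ of codimension one. Choose a character $\chi_B$ with kernel $T_B$ and a circle $S_B$ with $T=T_B\times S_B$. This circle acts on $B$ with finite isotropy groups. Writing $Y_G$ for the Borel construction of a $G$-space $Y$, we have
\begin{equation}\label{eq:product}
B_T\simeq B_{S_B}\times (\CC P^\infty)^{r-1},
\end{equation}
where the last factor is the classifying space of $T_B$. We denote by $x_1,\dots,x_{r-1}$ the first Chern classes of a basis of characters of $T_B$.

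Let $\nu_B$ be the negative bundle of $f$ along $B$, and $\lambda_B$ its rank. The torus $T_B$ fixes no nonzero vector of $\nu_B$. The weight decomposition therefore makes $\nu_B$ a $T$-equivariant complex vector bundle.

Choose regular sublevel sets $\emptyset=W_0\subset W_1\subset\dots\subset W_J=M$ of $f$ such that each step passes one critical value. Let $E$ be a cohomology theory which is a module over complex cobordism $MU$, for example ordinary cohomology, and put $E_T^\bullet(Y)=E^\bullet(Y_T)$. Equivariant Morse theory~\cite{Wasserman} and the Thom isomorphism give
\begin{equation}\label{eq:Thom}
E^\bullet_T(W_j,W_{j-1})\cong\bigoplus_{B\subset W_j-W_{j-1}}E_T^{\bullet-\lambda_B}(B).
\end{equation}
Under this isomorphism, restriction to the critical manifolds is multiplication by the equivariant Euler classes of the $\nu_B$.

\begin{defn}
We say that $f$ is \emph{equivariantly perfect} for $E$ if the sequences
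\begin{equation}\label{eq:perfect}
0\to E^\bullet_T(W_j,W_{j-1})\to E^\bullet_T(W_j)\to E^\bullet_T(W_{j-1})\to0
\end{equation}
are exact for all $j$. For $E=H^\bullet(-;\Lambda)$ we speak of perfection \emph{over} $\Lambda$.
\end{defn}

\subsection{Resonance}
Let $\varphi_t$ be the Reeb flow, and let $\gamma$ be a closed orbit through $x$ with minimal period $\tau$. Its \emph{Floquet multipliers} are the eigenvalues of $d\varphi_\tau$ on $\ker\alpha_x$.

\begin{defn}
The \emph{order} of $\gamma$ is the number of roots of unity in the subgroup of $\CC^\times$ generated by its Floquet multipliers. A prime is \emph{resonant} if it divides the order of some closed Reeb orbit.
\end{defn}

\begin{lemma}\label{lem:resonant}
If $x\in\gamma\subset B$, then the order of $\gamma$ is the order of the isotropy group $(S_B)_x$. A prime $p$ is resonant if and only if $M^{T[p]}\neq\emptyset$.
\end{lemma}

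\begin{proof}
Let $G\subset T_x$ be the closed subgroup generated by $\varphi_\tau$. The image of $\RR/\tau\ZZ$ in $T/G$ is compact and dense, hence is all of $T/G$. So every element of $T_x$ is congruent modulo $G$ to some $\varphi_t$ fixing $x$, which shows $T_x=G$. Since $M$ is connected, $T_x$ acts faithfully on $\ker\alpha_x$, and the weights generate its character group. Evaluation at $\varphi_\tau$ identifies this character group with the group generated by the multipliers. As $T_x=T_B\times(S_B)_x$, its torsion subgroup has order $|(S_B)_x|$.

It follows that $p$ is resonant if and only if $T[p]$ fixes a point of $C$. Suppose that $M^{T[p]}\ne\emptyset$. The gradient of $f$ is tangent to this compact submanifold. A point where $f|_{M^{T[p]}}$ is minimal is therefore critical for $f$, and lies in $C$.
\end{proof}

\noindent Only finitely many isotropy groups occur on $M$, so there are finitely many resonant primes. Their product is $\ell$, with $\ell=1$ if there are none.

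\section{Equivariant Morava $K$-theory}

This section collects known facts; see Sections~2 and~4 of~\cite{PT}.

\subsection{The theories}
Fix a prime $p$ and integers $s,h\geq1$, and put $q=2(p^h-1)$. Let $v=v_h\in MU^{-q}(\pt)$ be the coefficient of $u^{p^h}$ in the $p$-series $[p](u)$ of the universal formal group law. It is one of a system of polynomial generators of $MU^\bullet(\pt)_{(p)}$. Killing $p^s$ and the other generators, and then inverting $v$, one obtains $MU$-module spectra $\sk$ and $\sK$ with
\[
\sk^\bullet(\pt)=(\ZZ/p^s)[v],\qquad \sK^\bullet(\pt)=(\ZZ/p^s)[v^{\pm1}],
\]
and maps of $MU$-modules
\begin{equation}\label{eq:zigzag}
\sK\longleftarrow\sk\longrightarrow H\ZZ/p^s
\end{equation}
which induce the evident maps on coefficients. For $s=1$ these are the Morava $K$-theories of height $h$. They are ring spectra and the maps \eqref{eq:zigzag} are multiplicative; see Strickland~\cite{Strickland}. We never use commutativity, which fails for $p=2$.

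Let $\kappa$ be the graded field $\FF_p[v^{\pm1}]$. Over $\kappa$ the $p$-series starts with $vu^{p^h}$. Consequently
\begin{equation}\label{eq:series}
[e](u)\in\kappa[[u]]\text{ is a unit times a power of $u$, for every integer }e\neq0 .
\end{equation}
Power series rings are understood in the graded sense. Moreover, the $\sK$-cohomology of the classifying space of a finite cyclic group is finitely generated over $\sK^\bullet(\pt)$; see Section~5 of~\cite{HKR}.

A compact manifold $Y$ with a smooth action of a torus $G$ is a finite $G$-CW complex~\cite{Illman}. The space $Y_G$ is the union of the finite complexes
\[
Y_{G,N}=Y\times_G(S^{2N+1})^{\dim G}.
\]
The groups $\sK^i(Y_{G,N})$ are finite, so $\sK^i_G(Y)=\varprojlim_N\sK^i(Y_{G,N})$. Induction over the equivariant cells gives

\begin{lemma}\label{lem:finite}
If a circle $S$ acts on a compact manifold $Y$ with finite isotropy groups, then $\sK^i_S(Y)$ is finite for every $i$.
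\end{lemma}

Since $TM=\RR\oplus\ker\alpha$ has an invariant stable complex structure, there is an integration map $\int_M\colon E^\bullet_T(M)\to E_T^{\bullet-2n-1}(\pt)$ for every $MU$-module $E$. It is linear over $MU^\bullet(BT)$, natural in $E$, and compatible with integration along the fibers of $M_{T,N}\to(\CC P^N)^r$.

\subsection{Comparison with ordinary cohomology}

\begin{lemma}\label{lem:compare}
Let $Y$ be a finite CW complex, or a finite CW pair, of dimension less than $q$. For $0\leq i<q$ the maps \eqref{eq:zigzag} induce isomorphisms
\[
\sK^i(Y)\cong\sk^i(Y)\cong H^i(Y;\ZZ/p^s).
\]
\end{lemma}

\begin{proof}
In the Atiyah-Hirzebruch spectral sequences only the rows indexed by multiples of $q$ are nonzero. So all differentials vanish, and the only entry of total degree $i$ is $H^i(Y;\ZZ/p^s)$.
\end{proof}

Given $N$, choose $h$ so large that $q>\dim M_{T,N}$. Let $Y$ be a point, a compact invariant submanifold of $M$ (possibly with boundary), or a pair $(W_j,W_{j-1})$. For $0\leq i<2N$ we obtain a map
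\begin{equation}\label{eq:sigma}
\sigma\colon\sK^i_T(Y)\to\sK^i(Y_{T,N})\cong H^i(Y_{T,N};\ZZ/p^s)\cong H^i_T(Y;\ZZ/p^s).
\end{equation}
In this range of degrees $\sigma$ commutes with restrictions, Thom isomorphisms, multiplication by Chern classes and $\int_M$, because the maps \eqref{eq:zigzag} are $MU$-linear. For $s=1$ it also preserves products.

\section{The contact moment map and Morava $K$-theory}\label{sec:K}

In this section $p$, $s$ and $h$ are arbitrary. In particular $p$ may be resonant. Put $\kappa_B=\kappa[[x_1,\dots,x_{r-1}]]$. This graded integral domain is a module over $MU^\bullet_T(B)$ through the maps
\[
MU^\bullet_T(B)\to MU^\bullet_{T_B}(\pt)\to\kappa_B,
\]
the first of which is restriction to a point of $B$.

\begin{lemma}\label{lem:filtration}
The $MU^\bullet_T(B)$-module $\sK^\bullet_T(B)$ has a finite filtration whose successive quotients are isomorphic to $\kappa_B$, up to shifts of degree.
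\end{lemma}

\begin{proof}
Let $Q=\sK^\bullet_{S_B}(B)$. By \eqref{eq:product},
\[
\sK^\bullet_T(B)=Q[[x_1,\dots,x_{r-1}]],\qquad MU^\bullet_T(B)=MU^\bullet_{S_B}(B)[[x_1,\dots,x_{r-1}]].
\]
The module $Q$ is periodic, and finite in each degree by Lemma~\ref{lem:finite}. It therefore injects into $\sK^\bullet(Y)$ for $Y=B_{S_B,N}$ and $N$ large.

Intersect $Q$ with the skeletal filtration of $\sK^\bullet(Y)$. As $Y$ is connected, a class in $MU^\bullet_{S_B}(B)$ which vanishes on a point raises this filtration. So $MU^\bullet_{S_B}(B)$ acts on the successive quotients through $MU^\bullet(\pt)$. These quotients are subquotients of the cellular cochain groups of $Y$ with coefficients in $\sK^\bullet(\pt)$. After refining the filtration by powers of $p$, they become finite-dimensional graded vector spaces over $\kappa$. Refine once more to make them one-dimensional, and adjoin the variables $x_i$.
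\end{proof}

The next statement is an instance of the Atiyah-Bott lemma in Morava $K$-theory (Lemma~3.1 of~\cite{PT}).

\begin{prop}\label{prop:Kperfect}
The function $f$ is equivariantly perfect for $\sK$. Hence the $MU^\bullet(BT)$-module $\sK^\bullet_T(M)$ has a finite filtration whose successive quotients are shifts of the modules $\kappa_B$.
\end{prop}

\begin{proof}
The Euler class of $\nu_B$ acts on $\kappa_B$ as the product of the classes $c_1(w)$, where $w=(w_1,\dots,w_{r-1})\neq0$ runs over the weights of $T_B$ in a fiber. Choose $i$ with $w_i\neq0$. Setting all variables other than $x_i$ to zero turns $c_1(w)$ into $[w_i](x_i)$, which is nonzero by \eqref{eq:series}. So the Euler class acts injectively on $\kappa_B$, and by Lemma~\ref{lem:filtration} on $\sK^\bullet_T(B)$. By \eqref{eq:Thom}, the map $\sK_T^\bullet(W_j,W_{j-1})\to\sK_T^\bullet(W_j)$ is then injective in all degrees.
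\end{proof}

\begin{prop}\label{prop:half}
Let $s=1$.
\begin{enumerate}
\item The map $\int_M\colon\sK^\bullet_T(M)\to\sK^\bullet_T(\pt)$ is zero.
\item The image of $\sK^\bullet_T(M)\to\sK^\bullet(M)$ has dimension $\frac12\dim_\kappa\sK^\bullet(M)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The class $c_1(\chi_B)$ annihilates $\kappa_B$. By Proposition~\ref{prop:Kperfect}, some product of such classes annihilates $\sK^\bullet_T(M)$. This product is nonzero in the domain $\sK^\bullet_T(\pt)=\kappa[[u_1,\dots,u_r]]$. The claim follows from the linearity of $\int_M$.

(2) Choose a circle $S\subset T$ which lies in none of the $T_B$. It acts on $M$ with finite isotropy groups: if $M^S$ were nonempty, a minimum of $f|_{M^S}$ would lie in some $B$, as in the proof of Lemma~\ref{lem:resonant}, and then $S\subset T_B$. Let $\psi_1,\dots,\psi_{r-1}$ be a basis of the characters of $T/S$, and put $t_i=c_1(\psi_i)\in MU^2(BT)$.

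We claim that $t_1,\dots,t_{r-1}$ is a regular sequence on each $\kappa_B$. The ideal it generates contains the first Chern class of every character of $T_B$ pulled back from $T/S$. Since $T_B\to T/S$ is an isogeny, the ideal contains $[e](x_1),\dots,[e](x_{r-1})$ for some $e\geq1$. By \eqref{eq:series} it contains a power of each $x_i$. Now set $v=1$, which loses no information on homogeneous elements of a given degree. The $t_i$ become a system of parameters of the regular local ring $\FF_p[[x_1,\dots,x_{r-1}]]$, and the claim follows.

A sequence which is regular on a submodule and on the quotient is regular on the module. Thus $t_1,\dots,t_{r-1}$ is regular on $\sK^\bullet_T(M)$. Put $T_0=T$ and $T_i=\ker\psi_1\cap\dots\cap\ker\psi_i$. Then $M_{T_i}\to M_{T_{i-1}}$ is a circle bundle with Euler class $t_i$, and the Gysin sequences show inductively that
\[
\sK^\bullet_{T_i}(M)=\sK^\bullet_T(M)/(t_1,\dots,t_i)\sK^\bullet_T(M).
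\]
As $T_{r-1}=S$, the map $\sK^\bullet_T(M)\to\sK^\bullet_S(M)$ is surjective.

Finally, let $u$ be the Euler class of the circle bundle $M\times ES\to M_S$, acting on $\sK^\bullet_S(M)$. Its Gysin sequence gives
\[
0\to\operatorname{coker}u\to\sK^\bullet(M)\to\ker u\to0 ,
\]
and the image in question is $\operatorname{coker}u$. By Lemma~\ref{lem:finite}, $\sK^\bullet_S(M)$ is finite-dimensional over $\kappa$. So $\ker u$ and $\operatorname{coker}u$ have the same dimension.
\end{proof}

\begin{rem}\label{rem:Q}
The statements and proofs of this section also hold with $H^\bullet(-;\QQ)$ in place of $\sK$ and $\QQ$ in place of $\kappa$. In that case $[e](u)=eu$, and Lemma~\ref{lem:finite} is replaced by the fact that $H^\bullet_S(Y;\QQ)=H^\bullet(Y/S;\QQ)$ is finite-dimensional.
\end{rem}

\section{The structure of the equivariant cohomology}

\subsection{Field coefficients}
Let $\FF$ be a field, $P=H^\bullet(BT;\FF)$ and $b=\frac12\dim H^\bullet(M;\FF)$. Depth is taken with respect to the ideal $P^+$ generated by the elements of positive degree, and the dimension of a $P$-module is its Krull dimension.

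\begin{thm}\label{thm:structure}
There are homogeneous classes $a_1,\dots,a_b\in H^\bullet_T(M;\FF)$ with the following properties.
\begin{enumerate}
\item Their images in $H^\bullet(M;\FF)$ are linearly independent, and $\int_Ma_ia_j=0$ in $P$ for all $i,j$.
\item There is a $b\times b$ matrix $A$ with homogeneous entries in $P^+$ such that
\begin{equation}\label{eq:main}
P^b\overset{A}{\longrightarrow}P^b\overset{\iota}{\longrightarrow}H^\bullet_T(M;\FF)\overset{\pi}{\longrightarrow}P^b\overset{A}{\longrightarrow}P^b
\end{equation}
is exact, where $\iota(y_1,\dots,y_b)=\sum_i y_ia_i$ and $\pi(y)=(\int_Mya_j)_j$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1) we may assume that $\FF$ is a prime field. The case $\FF=\QQ$ is Proposition~\ref{prop:half} with Remark~\ref{rem:Q}.

Let $\FF=\FF_p$. Take $s=1$, $N=\dim M+1$ and $q>\dim M_{T,N}$. By Lemma~\ref{lem:compare} and periodicity, $\sK^\bullet(M)\cong H^\bullet(M;\FF_p)\otimes\kappa$. By Proposition~\ref{prop:half}~(2), there are homogeneous classes $\tilde a_1,\dots,\tilde a_b\in\sK^\bullet_T(M)$ whose images in $\sK^\bullet(M)$ are linearly independent. After multiplying them by powers of $v$, their degrees $d_i$ lie between $0$ and $\dim M$. Put $a_i=\sigma(\tilde a_i)$. The images of the $a_i$ in $H^\bullet(M;\FF_p)$ are linearly independent. If $d_i+d_j\geq\dim M$, then
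\[
\int_Ma_ia_j=\sigma\Big(\int_M\tilde a_i\tilde a_j\Big)=0
\]
by Proposition~\ref{prop:half}~(1), since $d_i+d_j<2N$. Otherwise the integral vanishes for reasons of degree.

For (2), let $\cA=C^\bullet(BT;\FF)$ be the singular cochain algebra. We work in the derived category of left differential graded $\cA$-modules. There, morphisms from $\cA[-i]$ to a module correspond to its cohomology classes of degree $i$. Let $\cN=C^\bullet(M_T;\FF)$. Right multiplication by a cocycle is a morphism of left modules. Integration is a morphism $\cN\to\cA[-\dim M]$ in the derived category. Indeed, embed $M$ equivariantly in a representation. The Pontryagin-Thom construction then writes $\int_M$ as a composition of pull-backs over $BT$, right multiplications by Thom cocycles, and inverses of quasi-isomorphisms of these two kinds.

With $d_i=\deg a_i$, the maps $\iota$ and $\pi$ are thus induced by morphisms
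\[
\cE=\bigoplus_i\cA[-d_i]\overset{\iota}{\longrightarrow}\cN\overset{\pi}{\longrightarrow}\cE'=\bigoplus_j\cA[d_j-\dim M].
\]
The components of $\pi\iota$ are the classes $\int_Ma_ia_j$, so $\pi\iota=0$ by (1). Hence $\pi$ factors through a morphism $\bar\pi\colon\operatorname{Cone}(\iota)\to\cE'$.

We show that $\bar\pi$ is an isomorphism. Since $BT$ is simply connected, the Eilenberg-Moore theorem~\cite{EM} says that the functor $\FF\otimes^L_\cA-$ takes $\cN$ to $C^\bullet(M;\FF)$, and the maps above to their restrictions to a fiber. On cohomology, $\iota$ and $\pi$ become
\begin{equation}\label{eq:Lagrangian}
0\to L\to H^\bullet(M;\FF)\to L^*\to0 .
\end{equation}
Here $L$ is spanned by the images of the $a_i$, and the map to $L^*$ is given by the Poincar\'e pairing. This sequence is exact because $L$ is isotropic and of half dimension. So the cone $\cZ$ of $\bar\pi$ satisfies $\FF\otimes^L_\cA\cZ=0$.

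The cohomology of $\cZ$ is bounded below. Suppose that it is nonzero, with lowest degree $i_0$, and consider the spectral sequence
\[
\Tor^P(\FF,H^\bullet(\cZ))\Rightarrow H^\bullet(\FF\otimes^L_\cA\cZ).
\]
As $P$ is generated in degree two, $\Tor_j$ lies in total degrees at least $i_0+j$. So $H^{i_0}(\cZ)$ survives, which is a contradiction.

We have obtained an exact triangle $\cE\to\cN\to\cE'\to\cE[1]$. Its last morphism is given by a matrix $A$ of homogeneous elements of $P$, and its cohomology sequence is \eqref{eq:main}. The reduction of $A$ modulo $P^+$ is zero, because \eqref{eq:Lagrangian} is short exact.
\end{proof}

To find the rank of $A$ we use a standard form of the localization theorem; compare~\cite{AFP}.

\begin{lemma}\label{lem:rank}
If $\FF$ has characteristic zero, then $H^\bullet_T(M;\FF)$ is a torsion $P$-module. In characteristic $p>0$ its rank is $\dim H^\bullet(M^{T[p]};\FF)$.
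\end{lemma}

\begin{proof}
The first claim holds because $T$ has no fixed points. For the second, note that $M_{T[p]}\to M_T$ is a principal bundle for the torus $T/T[p]$, and that its Chern classes are divisible by $p$. The Gysin sequences give
\[
\rank_PH^\bullet_{T[p]}(M;\FF)=2^r\rank_PH^\bullet_T(M;\FF).
\]
In the same way $H^\bullet_{T[p]}(\pt;\FF)$ has rank $2^r$. By the localization theorem for $p$-tori (Section~3.1 of~\cite{AP}), the left hand side equals the rank of $H^\bullet(M^{T[p]};\FF)\otimes H^\bullet_{T[p]}(\pt;\FF)$.
\end{proof}

\begin{thm}\label{thm:CM}
Let $p$ be the characteristic of $\FF$.
\begin{enumerate}
\item If $p$ is zero or nonresonant, then
\[
0\to P^b\overset{A}{\longrightarrow}P^b\to H^\bullet_T(M;\FF)\to0
\]
is a minimal free resolution, and $H^\bullet_T(M;\FF)$ is Cohen-Macaulay of dimension $r-1$.
\item If $p$ is resonant, then $H^\bullet_T(M;\FF)$ has dimension $r$, and
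\begin{equation}\label{eq:rankA}
2\rank A=\dim H^\bullet(M;\FF)-\dim H^\bullet(M^{T[p]};\FF).
\end{equation}
The module is Cohen-Macaulay if and only if it is free, and this holds if and only if the number \eqref{eq:rankA} is zero.
\end{enumerate}
\end{thm}

\begin{proof}
In case (1) the module is torsion by Lemmas~\ref{lem:resonant} and~\ref{lem:rank}. So $\pi=0$ in \eqref{eq:main}, which gives the resolution. By the Auslander-Buchsbaum formula the depth is $r-1$. The dimension of a torsion module is at most $r-1$.

In case (2) the rank is positive, so the dimension is $r$. By \eqref{eq:main} the rank equals $2(b-\rank A)$, and Lemma~\ref{lem:rank} gives \eqref{eq:rankA}. A finitely generated graded $P$-module of dimension $r$ is Cohen-Macaulay if and only if it is free. If $A=0$, then \eqref{eq:main} shows that the module is free. Conversely, if it is free, then the Gysin sequences identify $H^\bullet(M;\FF)$ with its quotient by $P^+$. Its rank is then $2b$, so $A=0$.
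\end{proof}

\begin{rem}
The last step in (1), that a torsion module maps trivially to a free one, is used in the same way in Section~3 of~\cite{GGL}. There the two free modules come from a resolution of the singularity and its exceptional fiber.
\end{rem}

\subsection{Integral coefficients}

\begin{thm}\label{thm:perfect}
The function $f$ is equivariantly perfect over $\ZZ/p^s$, for every nonresonant prime $p$ and every $s\geq1$, and over $\Lambda=\ZZ[1/\ell]$. As graded $\Lambda$-modules,
\begin{equation}\label{eq:additive}
H^\bullet_T(M;\Lambda)\cong\bigoplus_BH^{\bullet-\lambda_B}(B/T;\Lambda)[x_1,\dots,x_{r-1}].
\end{equation}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:resonant}, the orders of the isotropy groups of $S_B$ on $B$ are invertible in each of these rings. Hence $B_{S_B}\to B/S_B=B/T$ is an isomorphism in cohomology with these coefficients, and \eqref{eq:product} gives
\begin{equation}\label{eq:HB}
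H^\bullet_T(B)=H^\bullet(B/T)[x_1,\dots,x_{r-1}].
\end{equation}

We first take coefficients in $\ZZ/p^s$. Fix $N$, choose $h$ as for \eqref{eq:sigma}, and consider degrees $0\leq i<2N$. Lemma~\ref{lem:compare} applies to the finite complex $B/T$, so all its cohomology classes lift to $\sK^\bullet(B/T)$. The $x_i$ are Chern classes. By \eqref{eq:HB}, $\sigma$ is therefore surjective for $B$. By \eqref{eq:Thom} it is surjective for each pair $(W_j,W_{j-1})$.

Assume inductively that $\sigma$ is surjective for $W_{j-1}$. By Proposition~\ref{prop:Kperfect}, each class in $H^i_T(W_{j-1})$ is then the restriction of $\sigma(z)$ for some $z\in\sK^i_T(W_j)$. In particular $H^i_T(W_j)\to H^i_T(W_{j-1})$ is surjective. Furthermore, each class in $H^i_T(W_j)$ differs from some $\sigma(z)$ by a class coming from $H^i_T(W_j,W_{j-1})$. So $\sigma$ is surjective for $W_j$, and the induction continues. Since $N$ is arbitrary, $f$ is equivariantly perfect over $\ZZ/p^s$.

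Now take coefficients in $\Lambda$. This is a principal ideal domain whose primes are the nonresonant ones. Put $G'=H^i_T(W_j,W_{j-1};\Lambda)$ and $G=H^i_T(W_j;\Lambda)$. The connecting homomorphism with target $G'$ commutes with reduction modulo $p^s$. Its image thus lies in $p^sG'$ for all nonresonant $p$ and all $s$, and so is zero, $G'$ being finitely generated. This proves perfection over $\Lambda$.

Finally, $G'/p^sG'$ injects into $H^i_T(W_j,W_{j-1};\ZZ/p^s)$, which injects into $H^i_T(W_j;\ZZ/p^s)$. So $G'/p^sG'\to G/p^sG$ is always injective. This means that $G'$ is a pure submodule of the finitely generated module $G$, hence a direct summand. Together with \eqref{eq:Thom} and \eqref{eq:HB} this gives \eqref{eq:additive}.
\end{proof}

\section{Consequences for torsion and the Reeb flow}

\begin{thm}\label{thm:torsion}
The group $H^\bullet_T(M;\ZZ)$ has $p$-torsion if and only if $p$ is resonant or $H^\bullet(C/T;\ZZ)$ has $p$-torsion. If it is torsion-free, then it is a Cohen-Macaulay module of projective dimension one over $H^\bullet(BT;\ZZ)$.
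\end{thm}

\begin{proof}
For nonresonant $p$ the first claim follows from \eqref{eq:additive}. Let $p$ be resonant. By Proposition~\ref{prop:Kperfect} and Remark~\ref{rem:Q}, some product $\theta\in H^\bullet(BT;\ZZ)$ of the classes $c_1(\chi_B)$ maps to zero in $H^\bullet_T(M;\QQ)$. So its image in $H^\bullet_T(M;\ZZ)$ has finite order. The characters $\chi_B$ are primitive, hence $\theta$ is nonzero modulo $p$. The map $H^\bullet(BT;\FF_p)\to H^\bullet_T(M;\FF_p)$ is injective, because its target has positive rank by Lemma~\ref{lem:rank}. Thus the image of $\theta$ is not divisible by $p$, and its order is a multiple of $p$.

If there is no torsion, then $\ell=1$ and the groups $H^\bullet(B/T;\ZZ)$ are free. Filter \eqref{eq:HB} by the degree in $H^\bullet(B/T;\ZZ)$. With Theorem~\ref{thm:perfect} we obtain a finite filtration of $H^\bullet_T(M;\ZZ)$ whose quotients are shifts of the modules $H^\bullet(BT;\ZZ)/(c_1(\chi_B))$. So $H^\bullet_T(M;\ZZ)$ has nonzero annihilator and projective dimension one. Over a regular domain such a module is Cohen-Macaulay.
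\end{proof}

When the closed Reeb orbits are isolated, the Morse-Bott filtration can be used over $\ZZ$ without inverting any prime, for reasons of parity. We apply this to the minimal case. Write $\vol(\alpha)=\int_M\alpha\wedge(d\alpha)^n$.

\begin{thm}\label{thm:volume}
Suppose that there are exactly $n+1$ closed Reeb orbits $\gamma_0,\dots,\gamma_n$, with minimal periods $\tau_0,\dots,\tau_n$. Then
\[
\vol(\alpha)=|\Tors H^\bullet(M;\ZZ)|\cdot\tau_0\cdots\tau_n .
\]
In particular $\vol(\alpha)\geq\tau_0\cdots\tau_n$, with equality if and only if $M$ is homeomorphic to $S^{2n+1}$.
\end{thm}

\begin{proof}
By Theorem~7.15 and Corollary~7.13 of~\cite{GNT}, $M$ is a real cohomology sphere, and we can number the orbits so that $\gamma_i$ has index $2i$. Perturbing $f$ near these circles, we see that $M$ has the homotopy type of a complex with one cell in each dimension $0,\dots,2n+1$. In particular $\pi_1(M)$ is cyclic. The cellular boundary $\partial_1$ is zero, and the vanishing of the Betti numbers forces successively $\partial_{2j}\neq0$ and $\partial_{2j+1}=0$ for $1\leq j\leq n$. For these $j$, therefore, $H^{2j-1}(M;\ZZ)=0$ and $H^{2j}(M;\ZZ)$ is finite. Let $D=|\Tors H^\bullet(M;\ZZ)|$ be the product of the orders of the latter groups.

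For $Z$ in the open cone $\{Z\in\mft\mid\alpha(Z^\#)>0\}$, the form $\alpha_Z=\alpha/\alpha(Z^\#)$ is a contact form with Reeb field $Z^\#$. We prove
\begin{equation}\label{eq:vol}
\vol(\alpha_Z)=D\prod_{i=0}^n\int_{\gamma_i}\alpha_Z
\end{equation}
for all such $Z$; the Reeb field of $\alpha$ gives the stated formula. Both sides are continuous in $Z$ and homogeneous of degree $-(n+1)$. We may thus assume that $Z$ generates a circle $S=\RR/\ZZ\subset T$. Then $\int_{\gamma_i}\alpha_Z=1/m_i$, where $m_i$ is the order of the isotropy group of $S$ along $\gamma_i$.

The group $H^\bullet_S(\gamma_i;\ZZ)$ is $\ZZ$ in degree zero, $\ZZ/m_i$ in positive even degrees, and zero in odd degrees. By the analogue of \eqref{eq:Thom} for $S$, the cohomology $H^\bullet_S(M;\ZZ)$ vanishes in odd degrees and is filtered by the groups $H_S^{\bullet-2i}(\gamma_i;\ZZ)$. Put $G_j=H_S^{2j}(M;\ZZ)$. Then $G_n$ has rank one, and $G_{n+1}$ has order $m_0\cdots m_n$. With $u$ a generator of $H^2(BS;\ZZ)$, the Gysin sequence breaks up into
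\[
0\to H^{2j+1}(M;\ZZ)\to G_j\overset{u}{\longrightarrow}G_{j+1}\to H^{2j+2}(M;\ZZ)\to0 .
\]
The sequences with $j<n$ show that $\ZZ u^n$ has index $D$ in $G_n$. Let $\eta\in G_n$ be the image of the orientation class of $M$. The sequence with $j=n$ shows that $\ZZ\eta$ has index $m_0\cdots m_n$.

Over $\RR$ the $S$-equivariant cohomology is the cohomology of $S$-basic forms. Here $u=\pm[d\alpha_Z]$, and the first map in the Gysin sequence is, up to sign, contraction of invariant forms with $Z^\#$. It sends $\alpha_Z\wedge(d\alpha_Z)^n$ to $\pm(d\alpha_Z)^n$. Hence $u^n=\pm\vol(\alpha_Z)\,\eta$ in $G_n\otimes\RR\cong\RR$. For $y\in G_n$ of infinite order, the index of $\ZZ y$ is proportional to the absolute value of $y$ in $G_n\otimes\RR$. So $\vol(\alpha_Z)=D/(m_0\cdots m_n)$, which is \eqref{eq:vol}.

If $D=1$, then $M$ is an integral homology sphere with cyclic, hence trivial, fundamental group. It is homeomorphic to $S^{2n+1}$ by the solution of the Poincar\'e conjecture. The converse is clear.
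\end{proof}

\section{Two examples with resonance}

Both constructions use Yamazaki's criterion (Proposition~2.4 of~\cite{GNT}): a contact form on a compact manifold admits an adapted metric if its Reeb flow is dense in a torus action.

\subsection{Equivariant cohomology of depth zero}\label{sec:depth}

\begin{prop}
For every prime $p$ and every $r\geq2$ there is a compact connected $K$-contact manifold $M$ of dimension $2r+1$, with $\dim T=r$ and finitely many closed Reeb orbits, such that $H^\bullet_T(M;\FF_p)$ has dimension $r$ and depth zero.
\end{prop}

\begin{proof}
Cut two opposite corners off a cube:
\[
\Delta=\Big\{\xi\in[p,2p]^r\ \Big|\ rp+1\leq\sum_i\xi_i\leq2rp-1\Big\}.
\]
This is a Delzant polytope with integral vertices. Let $F_-$ and $F_+$ be the two new facets. Among the other facets, $F_-$ meets only those given by $\xi_i=p$, and $F_+$ meets only those given by $\xi_i=2p$. So every facet is disjoint from $F_-$ or from $F_+$.

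Let $Y$ be the symplectic toric manifold for $T=\RR^r/\ZZ^r$ with moment map $\mu\colon Y\to\Delta$. Let $M\to Y$ be its $T$-equivariant Boothby-Wang circle bundle. It carries an invariant contact form $\alpha_0$ with $\alpha_0(Z^\#)=\langle\mu,Z\rangle$ for all $Z\in\mft$. Choose $Z$ with positive, rationally independent coordinates. Then $\alpha=\alpha_0/\alpha_0(Z^\#)$ has Reeb field $Z^\#$, so it is $K$-contact with torus $T$.

The dimension of a $T$-orbit over $y\in Y$ is that of the linear span of the smallest face containing $\mu(y)$. The edges of $\Delta$ are parallel to vectors $e_i$ or $e_i-e_j$ and lie in the open positive orthant, so none of them lies on a line through the origin. The closed Reeb orbits are therefore the fibers over the vertices.

The ring $H^\bullet_T(Y;\FF_p)$ is the face ring of $\Delta$; see~\cite{DJ}. Its part of degree two has a basis $y_F$ indexed by the facets, and $y_Fy_{F'}=0$ if $F\cap F'=\emptyset$. Write the inequalities of $\Delta$ as $\langle\xi,n_F\rangle+c_F\geq0$ with primitive normals $n_F$. The equivariant Euler class of $M\to Y$ is $\pm\sum_Fc_Fy_F$, since both classes restrict to the weight $\pm\mu(y)$ at each fixed point $y$. The constants $c_F$ are $-p$, $2p$, $-(rp+1)$ and $2rp-1$. Modulo $p$ the Euler class is thus $\pm(y_-+y_+)$, where $y_\pm=y_{F_\pm}$. By the Gysin sequence,
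\[
H^\bullet_T(Y;\FF_p)/(y_-+y_+)\subset H^\bullet_T(M;\FF_p).
\]
In this quotient $y_-=-y_+$ is nonzero. Every $y_F$ annihilates it, because $y_Fy_-=0$ or $y_Fy_+=0$. So $P^+$ annihilates it, and the depth is zero. Since $r\geq2$, we are in case (2) of Theorem~\ref{thm:CM}, and the dimension is $r$.
\end{proof}

\subsection{A $5$-manifold with three closed Reeb orbits}\label{sec:five}

\begin{prop}
There is a compact $K$-contact $5$-manifold $M$ with exactly three closed Reeb orbits whose universal cover is $S^2\times S^3$. The module $H^\bullet_T(M;\FF)$ is Cohen-Macaulay if and only if the characteristic of $\FF$ is not $2$.
\end{prop}

\begin{proof}
The link of the quadric cone,
\[
V=\{(x,y,z,w)\in S^7\subset\CC^4\mid xy=zw\},
\]
is the Stiefel manifold of orthonormal two-frames in $\RR^4$, so $V\cong S^2\times S^3$. Let $T=S^1\times S^1$ and an involution $\vartheta$ act on it by
\[
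(s,t)\cdot(x,y,z,w)=(sx,sy,stz,st^{-1}w),\qquad\vartheta(x,y,z,w)=(y,x,-z,-w).
\]
These actions commute and preserve the standard contact form $\alpha_0$. A fixed point of $\vartheta$ would satisfy $z=w=0$ and $x=y$, hence $x=y=0$. So $M=V/\vartheta$ is a manifold, on which $T$ acts effectively. For $Z=(1,\varepsilon)$ with $\varepsilon\in(0,1)$ irrational, the function $\alpha_0(Z^\#)$ is positive. The form $\alpha_0/\alpha_0(Z^\#)$ descends to a $K$-contact form on $M$ with torus $T$.

The characters $s$, $st$ and $st^{-1}$ are pairwise independent. So the one-dimensional orbits in $V$ are the four circles on the coordinate axes. The involution exchanges those on the $x$- and $y$-axes and preserves the other two. Thus $M$ has exactly three closed Reeb orbits.

Their isotropy groups are $\{s=1\}$, $\{st=\pm1\}$ and $\{st^{-1}=\pm1\}$, so $2$ is the only resonant prime. The element $(-1,1)$ fixes a point of $M$ exactly when $y=-x$. The element $(1,-1)$ fixes it exactly when $x=y$ or $z=w=0$. Hence $M^{T[2]}$ consists of the two circles with $x=y=0$, and its total Betti number is $4$. On the other hand $H_1(M;\ZZ)=\ZZ/2$, so both $H^2(M;\ZZ)$ and $H^4(M;\ZZ)$ have $2$-torsion. This gives $\dim H^\bullet(M;\FF_2)\geq6$. The last claim now follows from Theorem~\ref{thm:CM}.
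\end{proof}

\begin{rem}
Such an example cannot be simply connected. If a $K$-contact $5$-manifold has exactly three closed Reeb orbits and $H_1(M;\ZZ)=0$, then the finite groups $H^2(M;\ZZ)$ and $H^4(M;\ZZ)$ vanish. By the proof of Theorem~\ref{thm:volume}, $M$ is homeomorphic to $S^5$.
\end{rem}

\end{document}
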